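# A short proof of uniform regularity, and of the minimality of balls, for the perimeter minus a nonlocal perimeter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldman, Merlet and Pegon proved a $C^{1,\alpha}$ regularity theorem, uniform in $\varepsilon$, for almost-minimizers of $P-\gamma P_\varepsilon$. They deduced that volume-constrained minimizers are balls for small $\varepsilon$. We give short, independent proofs of both theorems under weaker hypotheses. Both proofs rest on one elementary calibration inequality. The regularity proof uses only basic facts about $BV$ functions and cites no regularity theorem.

## 1. Introduction

### Setting

Let $n\ge2$. A *kernel* is a radial measurable function $K\ge0$ on $\mathbb R^n$ with $m(K):=\int|z_n|K(z)\,dz<\infty$. Put
$$P_K(E)=\iint|1_E(x)-1_E(y)|\,K(x-y)\,dx\,dy .$$
Given $G$ and $\gamma\in(0,1)$, let $G_\varepsilon=\varepsilon^{-n-1}G(\cdot/\varepsilon)$, $P_\varepsilon=P_{G_\varepsilon}$ and $\mathcal F_{\varepsilon,\gamma}=P-\gamma P_\varepsilon$. The hypotheses of [GMP] are the following.

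- **(H1)** $G(z)=g(|z|)\ge0$ is measurable.
- **(H2)** $m(G)=1$.
- **(H3)** $G\in W^{1,1}_{\rm loc}(\mathbb R^n\setminus\{0\})$, $\int|z|^2|\nabla G|<\infty$, and $|g'(r)|\le Cr^{-n-1}$ for $r\ge1$.
- **(H4)** $\int_{B_1\setminus B_r}G\le Cr^{-s_0}$ for $r<1$, with $s_0\in(0,1)$.
- **(H5)** $\int_{|z|\ge r}|z|G\le Cr^{-(n-1+p_0)}$ for $r>0$, with $p_0>0$.

All sets $E,F$ have finite perimeter. We normalize $\partial E=\operatorname{spt}|D1_E|$, write $\nu=(\nu',\nu_n)$ for the outer normal, and omit $d\mathcal H^{n-1}$ in surface integrals. Balls in $\mathbb R^{n-1}$ are denoted $B'_r$.

The set $E$ is a *$(\Lambda,r_0)$-minimizer* of $\mathcal F$ if $\mathcal F(E)\le\mathcal F(F)+\Lambda|E\triangle F|$ whenever $E\triangle F$ is compactly contained in a ball of radius $r_0$. The *excess* is
$$\operatorname{Exc}(E;A)=\min_{|e|=1}\int_{\partial^*E\cap A}(1-e\cdot\nu)=P(E;A)-|D1_E(A)|,\qquad \mathbf e(x,r)=\frac{\operatorname{Exc}(E;B_r(x))}{r^{n-1}}.$$
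Since $1-e\cdot\nu=\frac12|e-\nu|^2$, this is the spherical excess of [GMP].

### Previous results

Pegon [P] proved that volume-constrained minimizers exist for small $\varepsilon$ and converge to a ball. Merlet and Pegon [MP] proved that they are disks when $n=2$, and that in all dimensions the ball is minimal among nearly spherical sets. Goldman, Merlet and Pegon [GMP] proved two theorems under (H1)–(H5).

**Regularity.** There are $\tau_{\rm reg},\varepsilon_{\rm reg},C>0$ and $\alpha,\beta\in(0,1)$, depending only on $n,G,\gamma$, with the following property. Let $E$ be a $(\Lambda,r_0)$-minimizer of $\mathcal F_{\varepsilon,\gamma}$ with $\varepsilon<\varepsilon_{\rm reg}$ and $0\in\partial E$. Suppose $R\in[\varepsilon^{1-\beta},r_0]$ and $\mathbf e(0,R)+\Lambda R\le\tau_{\rm reg}$. Then, after a rotation, $\partial E$ coincides in $B_{R/2}$ with the graph of a $C^{1,\alpha}$ function $u$, and
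$$[\nabla u]^2_{\alpha,R/2}\le C\big(R^{-2\alpha}(\mathbf e(0,R)+\Lambda R)+1\big).$$
Here $[\cdot]_{\alpha,r}$ is the Hölder seminorm on $B'_r$. Their proof gives every exponent below
$$\alpha_*=\frac12\,\frac{p_0(1-s_0)}{(n-s_0)(n+p_0)+p_0}.$$

**Minimality of the ball.** For small $\varepsilon$, unit balls are the only minimizers of $\mathcal F_{\varepsilon,\gamma}$ among sets of volume $|B_1|$.

Later work treats existence and stability for Yukawa kernels [BDT] and symmetry breaking [BMP]. I know of no other proof of the regularity theorem, nor of the minimality theorem for $n\ge3$.

### Results

**Theorem 1.** *Assume (H1), (H2), (H4), (H5), and let $0<\alpha<\alpha_*$. There are $\tau,C>0$, depending only on $n,G,\gamma,\alpha$, with the following property. Let $E$ be a $(\Lambda,r_0)$-minimizer of $\mathcal F_{\varepsilon,\gamma}$ with $0\in\partial E$, and suppose that for some $R\le r_0$*
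$$\mathbf e(0,R)+\Lambda R+\varepsilon/R\le\tau .$$
*Then, after a rotation, $\partial E$ coincides in $B_{R/2}$ with the graph of a function $u\in C^{1,\alpha}(\mathbb R^{n-1})$, and*
$$R^{2\alpha}[\nabla u]^2_{\alpha,R/2}\le C\big(\mathbf e(0,R)+\Lambda R+(\varepsilon/R)^{2(\alpha_*-\alpha)}\big).$$

This contains the regularity theorem of [GMP], with the same exponents and without (H3). Indeed, let $\beta=\alpha/\alpha_*$. If $R\ge\varepsilon^{1-\beta}$, then $\varepsilon/R\le\varepsilon^\beta$ and $(\varepsilon/R)^{2(\alpha_*-\alpha)}\le R^{2\alpha}$. So one can take $\tau_{\rm reg}=\tau/2$ and $\varepsilon_{\rm reg}=(\tau/2)^{1/\beta}$.

**Theorem 2.** *Assume (H1), (H2), $G\in W^{1,1}_{\rm loc}(\mathbb R^n\setminus\{0\})$ and $\int|z|^2|\nabla G|<\infty$. For every $\eta>0$ there is $\varepsilon_0=\varepsilon_0(n,G,\eta)>0$ such that*
$$P_\varepsilon(E)-P_\varepsilon(B_1)\le(1+\eta)\big(P(E)-P(B_1)\big)\qquad\text{if }\varepsilon\le\varepsilon_0\text{ and }|E|=|B_1|.$$

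Choosing $\gamma(1+\eta)<1$ and applying the isoperimetric theorem gives the minimality and uniqueness of the ball, without (H4) and (H5).

### What is simpler

The proof in [GMP] goes through a height bound, a Lipschitz approximation, the derivation and linearization of a nonlocal Euler–Lagrange equation, a minimization problem for a "shadow" functional, and two Caccioppoli inequalities. It also invokes the classical regularity theory below scale $\varepsilon$.

None of these is needed for Theorem 1. The defect $P-P_\varepsilon$ is the mass of a nonnegative measure that is bounded locally by the excess (Lemma 3). In a comparison argument we can therefore discard the defect of the minimizer, while the defect of a smooth competitor is negligible. One blow-up then gives an excess inequality valid at all scales (Proposition 5).

Theorem 2 follows from the same lemma and the Fusco–Julin inequality for the ordinary perimeter. It uses neither Theorem 1 nor the results of [P] and [MP].

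**Borrowed ideas.** Isolating the defect and studying it along lines comes from [MP, GMP]. The three ranges of scales in Section 4 come from [GMP]. The sign calibrations are those of Pagliari [Pa] and Cabré [C]. Section 3 combines De Giorgi's harmonic blow-up with limit energy measures as in [EG], a $BV$ estimate for slices as in [JS], and a vertical squashing as in [SS]. For standard facts on $BV$ functions and sets of finite perimeter, see [AFP, M].

## 2. Two elementary lemmas

Let $K$ be a kernel, and put $d_z(x)=1_E(x)-1_E(x+z)$. Integrating $D1_E$ along segments gives, for Borel sets $A$,
$$\int_Ad_z\,dx=\int_0^1\!\!\int_{\partial^*E\cap(A+tz)}z\cdot\nu\;dt. \tag{1}$$
For a unit vector $e$, define
$$\mathcal D_E(A)=\int K(z)\Big[\int_0^1\!\!\int_{\partial^*E\cap(A+tz)}|z\cdot\nu|\,dt-\int_A|d_z|\,dx\Big]dz,$$
$$\mathcal N^e_E(A)=\int K(z)\int_A\big(|d_z|-\operatorname{sgn}(z\cdot e)\,d_z\big)\,dx\,dz .$$
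Both are nonnegative measures, the first by (1). Since $K$ is radial,
$$\mathcal D_E(\mathbb R^n)=m(K)P(E)-P_K(E). \tag{2}$$
In particular $P_K\le m(K)P$.

**Lemma 3.** *If $K=0$ outside $B_s$, then $\mathcal D_E(A)$ depends only on $E\cap(A+B_s)$, and*
$$\mathcal D_E(A)+\mathcal N_E^e(A)\le m(K)\int_{\partial^*E\cap(A+B_s)}(1-e\cdot\nu).$$
*In particular $\mathcal D_E(A)\le m(K)\operatorname{Exc}(E;A+B_s)$.*

*Proof.* Locality is clear from the definition. By (1), the left side equals
$$\int K(z)\int_0^1\!\!\int_{\partial^*E\cap(A+tz)}\big(|z\cdot\nu|-\operatorname{sgn}(z\cdot e)\,z\cdot\nu\big)\,dt\,dz .$$
The integrand is nonnegative, so we may enlarge $A+tz$ to $A+B_s$. By symmetry, $\int K|z\cdot\nu|\,dz=m(K)$ and $\int K\operatorname{sgn}(z\cdot e)\,z\,dz=m(K)e$. ∎

The triangle inequality gives
$$|P_K(E)-P_K(F)|\le P_K(E\triangle F)\le\min\big\{m(K)P(E\triangle F),\ 2\|K\|_{L^1}|E\triangle F|\big\}. \tag{3}$$
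Let $V(r)=|B_r\setminus E|$. For a.e. $r$ we have $P(E\cup B_r)+P(B_r\setminus E)=P(E)+2V'(r)$. Hence, by (3),
$$(P-P_K)(E\cup B_r)+(1-m(K))\,P(B_r\setminus E)\le(P-P_K)(E)+2V'(r). \tag{4}$$

**Lemma 4.** *Let $m(K)\le\gamma$ and let $E$ be a $(\Lambda,r_0)$-minimizer of $P-P_K$. If $x\in\partial E$, $r\le r_0$ and $\Lambda r\le1-\gamma$, then, with $c=c(n,\gamma)>0$,*
$$\min\{|B_r(x)\cap E|,\,|B_r(x)\setminus E|\}\ge cr^n,\qquad P(E;B_r(x))\ge cr^{n-1}.$$

*Proof.* Take $x=0$. Minimality and (4) give $(1-\gamma)P(B_t\setminus E)\le2V'(t)+\Lambda V(t)$ for a.e. $t<r$. By the isoperimetric inequality,
$$\Lambda V(t)\le\tfrac{\Lambda t}nP(B_t\setminus E)\le\tfrac{1-\gamma}2P(B_t\setminus E).$$
Thus $V^{1-1/n}\le CV'$. Since $V>0$, integration gives $V(r)\ge cr^n$. The complement of $E$ is also a minimizer, and the relative isoperimetric inequality gives the last claim. ∎

## 3. One excess inequality for all scales

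**Proposition 5.** *There are $\lambda=\lambda(n)\in(0,\frac18)$ and $\sigma=\sigma(n,\gamma)>0$ with the following property. Let $m(K)\le\gamma$, let $E$ be a $(\Lambda,r_0)$-minimizer of $P-P_K$, and let $x\in\partial E$ and $r\le r_0$. If $\mathbf e(x,r)\le\sigma$, then*
$$\mathbf e(x,\lambda r)\le\frac\lambda2\,\mathbf e(x,r)+\frac r\sigma\Big(\Lambda+\int_{|z|\ge\sigma r}K\Big).$$

*Proof.* By interior estimates, there is $C_0=C_0(n)$ such that every harmonic function $v$ on $B_1'$ with $\int_{B_1'}|\nabla v|^2\le2$ satisfies
$$\tfrac12\int_{B'_{4\lambda}}|\nabla v-\nabla v(0)|^2\le C_0\lambda^{n+1}\qquad(0<\lambda<\tfrac18). \tag{5}$$
Fix such a $\lambda$ with $C_0\lambda<\frac12$.

The statement is invariant under translations and under the rescaling $(E,K,\Lambda,r_0)\mapsto(E/t,\,t^{n+1}K(t\,\cdot),\,t\Lambda,\,r_0/t)$. So take $x=0$ and $r=3$. Suppose there are counterexamples $E_k,K_k,\Lambda_k$ with $\sigma_k\to0$. We usually drop the index $k$, and we pass to subsequences freely.

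Rotate so that
$$a^2:=\operatorname{Exc}(E;B_3)=\int_{\partial^*E\cap B_3}(1-\nu_n).$$
Then $a\to0$. Since $\mathbf e(0,3\lambda)\le\lambda^{1-n}\mathbf e(0,3)$, the failure of the inequality forces $a>0$ and $\Lambda+\int_{|z|\ge s}K=o(a^2)$, where $s=3\sigma_k$. By (3) we can absorb the tail of $K$ into $\Lambda$. We may thus assume
$$K=0\text{ outside }B_s,\qquad s\to0,\qquad\Lambda=o(a^2).$$
As $C_0\lambda^2<\lambda/2$, we get a contradiction once we prove
$$\limsup a^{-2}\operatorname{Exc}(E;B_{3\lambda})\le C_0\lambda^{n+1}. \tag{6}$$
We often use $|\nu'|^2\le2(1-\nu_n)$.

**Step 1: the boundary approaches a plane.** The perimeters $P(E;B_3)=a^2+|D1_E(B_3)|\le a^2+P(B_3)$ are bounded. So $1_E$ converges in $L^1(B_3)$. Since $a\to0$, the limit is independent of $x'$ and nonincreasing in $x_n$.

By Lemma 4, every limit in $B_3$ of points of $\partial E$ lies on the boundary of the limit set. As $0\in\partial E$, the limit set is $\{x_n<0\}$. Hence there is $h\to0$ such that, within $Z=B_2'\times(-1,1)\Subset B_3$ and up to null sets,
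$$\{x_n<-h\}\subset E\subset\{x_n<h\}.$$

**Step 2: the limit height.** Let $\Sigma=\partial^*E\cap Z$. We regard functions of $x'$ also as functions on $\Sigma$. For a polynomial $f$, put
$$[f](x')=f(-1)+\int_{-1}^1f'(t)1_E(x',t)\,dt .$$
The divergence theorem gives, for $\zeta\in C_c^1(B_2')$,
$$\int\zeta\,[f]\,dx'=\int_\Sigma\zeta f(x_n)\nu_n,\qquad\int[f]\,\nabla\zeta\,dx'=\int_\Sigma\zeta f'(x_n)\nu'. \tag{7}$$

Define measures on $B_2'$ by $\int\zeta\,d\mu_k=a^{-2}\int_\Sigma\zeta(1-\nu_n)$. They have mass at most $1$, so $\mu_k\rightharpoonup\mu$. Taking $f=1$ in (7) gives
$$\int_\Sigma\zeta=\int\zeta\,dx'+a^2\int\zeta\,d\mu_k. \tag{8}$$

Let $c\in[-h,h]$ be the mean of $[x_n]$ on $B_2'$, and set
$$y=(x_n-c)/a,\qquad v_k=[y],\qquad q_k=[y^2].$$
By (7), $|Dv_k|(B_2')\le a^{-1}\int_\Sigma|\nu'|\le C$. Since $v_k$ has mean zero, $v_k\to v$ in $L^1(B_2')$ and $Dv_k\rightharpoonup Dv$.

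We claim that $q_k\to v^2$ in $L^1(B_2')$. By slicing, the number of upward jumps of $t\mapsto1_E(x',t)$ in $(-1,1)$ has integral $\int_\Sigma(\nu_n)^-\le a^2$. So, outside a set of points $x'$ of measure at most $a^2$, the slice is an interval $(-1,t)$. There $[f]=f(t)$, and hence $q_k=v_k^2$. Thus $q_k\to v^2$ in measure, and the medians of $q_k$ are bounded.

Next, $\int_\Sigma y^2(1-\nu_n)\le4h^2\to0$. So (7) and Cauchy–Schwarz give
$$|Dq_k|(B_2')\le\frac2a\int_\Sigma|y||\nu'|\le C\Big(\int_\Sigma y^2\Big)^{1/2}\le C(1+\|q_k\|_{L^1})^{1/2}.$$
Poincaré's inequality with medians gives $\|q_k\|_{L^1}\le C+C|Dq_k|(B_2')$. Therefore $q_k$ is bounded in $BV$, and the claim follows by compactness.

Expanding the square and using (7), we obtain, for bounded continuous $\zeta$ and $w$,
$$\int_\Sigma\zeta\,(y-w)^2=\int\zeta\,(q_k-2wv_k+w^2)\,dx'+o(1)\longrightarrow\int\zeta\,(v-w)^2dx'. \tag{9}$$
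Similarly, (7) and (8) give, for $\zeta\in C_c(B_2')$ and $\xi\in C(B_2';\mathbb R^{n-1})$,
$$a^{-2}\int_\Sigma\zeta\,|\nu-(-a\xi,1)|^2\longrightarrow2\int\zeta\,d\mu-2\int\zeta\,\xi\cdot Dv+\int\zeta|\xi|^2dx'. \tag{10}$$
This limit is nonnegative when $\zeta\ge0$. In particular $2\int\xi\cdot Dv\le2+\int|\xi|^2$ for compactly supported $\xi$, so $v\in H^1(B_2')$. Letting $\xi\to\nabla v$ in $L^2$ then gives
$$\mu\ge\tfrac12|\nabla v|^2dx'. \tag{11}$$

**Step 3: the competitor.** Fix $\rho\in(1,\frac32)$ with $\mu(\partial B'_\rho)=0$, a number $\delta\in(0,\frac18)$, and $w\in C^\infty(\mathbb R^{n-1})$. Let $A=\{x':\rho-3\delta\le|x'|\le\rho+3\delta\}$. Choose a smooth $\phi:\mathbb R^{n-1}\to[0,1]$ that vanishes exactly on $\overline{B'_\rho}$ and equals $1$ outside $B'_{\rho+\delta}$.

We squash $\partial E$ onto the graph of $\psi=c+aw$ by the map
$$\Theta(x)=\big(x',\ \psi(x')+\phi(x')(x_n-\psi(x'))\big),$$
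which is a diffeomorphism of $\{\phi>0\}\times\mathbb R$. Precisely, let $\hat E=(E\cap Z)\cup(B_2'\times(-\infty,-1])$. Set $F=E$ outside $Z$. Inside $Z$, set $F=\Theta(\hat E)$ where $\phi>0$, and $F=\{x_n<\psi\}$ where $\phi=0$.

For large $k$, the sets $F$ and $\{x_n<\psi\}$ differ in $Z$ only where $|x_n-\psi|\le\phi$. So the two traces of $F$ on $\partial B_\rho'\times(-1,1)$ agree, and no perimeter is created there. Also
$$E\triangle F\subset\overline{B'_{\rho+\delta}}\times[-\tfrac14,\tfrac14].$$

Define $\tilde\mu_k$ from $F$ as $\mu_k$ was defined from $E$, with the same $a$. On $\overline{B'_\rho}$ we have $\tilde\mu_k\le\frac12|\nabla w|^2dx'$. Where $\phi>0$, the map $\Theta$ transforms the vector area element $\nu\,d\mathcal H^{n-1}$ into $N\,d\mathcal H^{n-1}$, where
$$N=(\operatorname{cof}\nabla\Theta)\nu=(\phi\nu'-a\nu_nb,\ \nu_n),\qquad b=(1-\phi)\nabla w+(y-w)\nabla\phi .$$
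We have
$$|N|-N_n\le\tfrac12(1+|N|^2)-\nu_n\le2(1-\nu_n)+a^2|b|^2.$$
Together with (8) and (9), this gives
$$\limsup\tilde\mu_k(A)\le\mathcal R:=2\mu(A)+2\int_A|\nabla w|^2+2\int|\nabla\phi|^2(v-w)^2. \tag{12}$$
By (8), applied to both $E$ and $F$,
$$\frac{P(E)-P(F)}{a^2}=(\mu_k-\tilde\mu_k)\big(\overline{B'_{\rho+\delta}}\big)\ge\mu_k(B'_\rho)-\tfrac12\int_{B'_\rho}|\nabla w|^2-\tilde\mu_k(A). \tag{13}$$

**Step 4: the nonlocal term.** Let $I=(-\frac12,\frac12)$. For large $k$, Lemma 3 shows that $\mathcal D_E=\mathcal D_F$ outside $B'_{\rho+2\delta}\times I$. Minimality, (2) and $\mathcal D_E\ge0$ therefore give
$$(1-m(K))\big(P(E)-P(F)\big)\le\mathcal D_F(B'_{\rho+2\delta}\times I)+o(a^2).$$
By Lemma 3 with $e=e_n$, the part of $\mathcal D_F$ over $B'_{\rho+2\delta}\setminus B'_{\rho-\delta}$ is at most $a^2\tilde\mu_k(A)$.

Split $B'_{\rho-\delta}$ into $O(s^{1-n})$ pieces $Q$ of diameter at most $s$. In $(Q\times I)+B_s$, the boundary of $F$ is a piece of the graph of $\psi$. It has area $O(s^{n-1})$, and its normal oscillates by $O(as)$. Applying Lemma 3 to each piece gives
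$$\mathcal D_F(B'_{\rho-\delta}\times I)=O(a^2s^2)=o(a^2).$$
Combining these bounds with (12), (13) and $m(K)\le\gamma$, we get
$$\mu(B'_\rho)\le\tfrac12\int_{B'_\rho}|\nabla w|^2+\frac2{1-\gamma}\mathcal R. \tag{14}$$

**Step 5: conclusion.** By density, (14) holds for all $w\in H^1(B_2')$. Take $w$ harmonic in $B'_\rho$ and equal to $v$ outside it. The last term of $\mathcal R$ vanishes, and $\mathcal R\to0$ as $\delta\to0$. With (11), we obtain
$$\mu(B'_\rho)\le\tfrac12\int_{B'_\rho}|\nabla w|^2\le\tfrac12\int_{B'_\rho}|\nabla v|^2\le\mu(B'_\rho)\le1.$$
So $v$ is harmonic in $B'_\rho$, and $\mu=\frac12|\nabla v|^2dx'$ there.

Apply (10) with $\xi=\nabla v(0)$ and $1_{B'_{3\lambda}}\le\zeta\le1_{B'_{4\lambda}}$. The limit is $\int\zeta|\nabla v-\nabla v(0)|^2$. The vector $p=(-a\xi,1)$ has $|p|\ge1$, so $|\nu-p/|p||\le|\nu-p|$. Hence $\operatorname{Exc}(E;B_{3\lambda})\le\frac12\int_\Sigma\zeta|\nu-p|^2$, and (5) gives (6). ∎

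## 4. Proof of Theorem 1

Rescale so that $R=1$. This replaces $\varepsilon$ by $\varepsilon/R$ and $\Lambda$ by $\Lambda R$. Put
$$L=\mathbf e(0,1)+\Lambda,\qquad\ell=n-1+p_0,\qquad S=\partial E\cap B_{9/10}.$$

**Decay of the excess.** Fix $x\in S$ and write $e(r)=\mathbf e(x,r)$. Then $e(\frac1{10})\le CL$. By (H4) and (H5),
$$t\int_{|z|\ge t}G\le C\min\{t^{1-s_0},t^{-\ell}\}\qquad(t>0).$$
So Proposition 5, with $K=\gamma G_\varepsilon$, shows that if $r\le1$ and $e(r)\le\sigma$, then
$$e(\lambda r)\le\tfrac\lambda2e(r)+C\Lambda r+C\min\{(r/\varepsilon)^{1-s_0},(\varepsilon/r)^\ell\}. \tag{15}$$

We iterate this as follows. Let $b>0$ be a function on an interval $J$ with right endpoint $r_1$, such that $b(r)/r$ is nonincreasing. Suppose that $e(r_1)\le C_1b(r_1)$, and that the last two terms of (15) sum to at most $C_1b(r)$ on $J$. If $\sup_Jb\le\lambda\sigma/(2C_1)$, induction gives $e\le(2C_1/\lambda)b$ at the radii $\lambda^jr_1\in J$. Since $r^{n-1}e(r)$ is nondecreasing, $e\le Cb$ on all of $J$.

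Set
$$M=\varepsilon^{-1/(n+p_0)},\qquad\theta=M^{-p_0/(n-s_0)},\qquad r_+=M\varepsilon=M^{-\ell},\qquad r_-=\theta\varepsilon .$$
If $\tau$ is small, so are $L$, $1/M$ and $\theta$. We treat three ranges.

1. On $[r_+,\frac1{10}]$, take $b=Lr+M^{-\ell}$. This gives $e(r)\le C(Lr+M^{-\ell})$. In particular $e(r_+)\le CM^{-\ell}$.
2. On $[r_-,r_+]$, we have $e(r)\le(M/\theta)^{n-1}e(r_+)\le C\theta^{1-n}M^{-p_0}=C\theta^{1-s_0}$.
3. On $(0,r_-]$, take $b=(r/\varepsilon)^{1-s_0}\ge\Lambda r$. This gives $e(r)\le C\theta^{1-s_0}(r/r_-)^{1-s_0}$.

Now $M^{-\ell}\le\theta^{1-s_0}=r_-^{2\alpha_*}$ and $2\alpha<1-s_0$. So in all three ranges $e(r)\le C\big(Lr+r_-^{2\alpha_*}(r/r_-)^{2\alpha}\big)$. Since $r_-\le\varepsilon$,
$$\mathbf e(x,r)\le C\kappa^2r^{2\alpha}\quad(x\in S,\ r\le\tfrac1{10}),\qquad\kappa^2:=L+\varepsilon^{2(\alpha_*-\alpha)}. \tag{16}$$

**The normal is Hölder continuous.** This is Campanato's argument. Let $\nu_{x,r}$ be an optimal direction for $\mathbf e(x,r)$, and rotate so that $\nu_{0,1}=e_n$. Consider two balls $B_r(x)\subset B_t(y)$ with $t\le10r$, each of which is either as in (16) or equal to $B_1$. By Lemma 4,
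$$cr^{n-1}|\nu_{x,r}-\nu_{y,t}|^2\le4\operatorname{Exc}(E;B_r(x))+4\operatorname{Exc}(E;B_t(y)).$$
Hence $|\nu_{x,r}-\nu_{y,t}|\le C\kappa r^\alpha$.

Summing over dyadic radii, we see that $\nu(x)=\lim_{r\to0}\nu_{x,r}$ exists on $S$ and that $|\nu(x)-\nu_{x,r}|\le C\kappa r^\alpha$. This limit is the outer normal on $\partial^*E$. Moreover,
$$|\nu(x)-e_n|\le C\kappa,\qquad|\nu(x)-\nu(y)|\le C\kappa|x-y|^\alpha\qquad(x,y\in S). \tag{17}$$
For the first bound, use $B_{1/10}(x)\subset B_1$. For the second, use $B_d(x)\subset B_{2d}(y)$ if $d=|x-y|\le\frac1{20}$, and the first bound otherwise.

**The boundary is a graph.** Let $\Gamma=\{\xi:\xi_n>|\xi'|/2\}$. For small $\tau$, (17) gives $\xi\cdot D1_E\le0$ in $B_{9/10}$ for every $\xi\in\Gamma$. So $1_E$ is nonincreasing in these directions. Within $B_{9/10}$ and up to null sets, $E$ therefore contains $x-\Gamma$ and is disjoint from $x+\Gamma$, for every $x\in S$.

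Since $0\in S$, it follows that in $B'_{3/5}\times(-\frac35,\frac35)\subset B_{9/10}$ the set $E$ is the subgraph of a $\frac12$-Lipschitz function $u$. Almost everywhere, $\nabla u(x')=-(\nu'/\nu_n)(x',u(x'))$. By (17), $u\in C^{1,\alpha}(B'_{3/5})$ and $[\nabla u]_{\alpha,3/5}\le C\kappa$. Multiplying $u$ by a cutoff equal to $1$ on $B'_{1/2}$ extends it to $\mathbb R^{n-1}$. ∎

## 5. Proof of Theorem 2

Section 3 used the term $\mathcal D$ in Lemma 3. We now use the term $\mathcal N$.

Write $B=B_1$, $X=x/|x|$ and $\mathcal E(F)=\int_{\partial^*F}(1-X\cdot\nu)$. We use the following result on the ordinary perimeter.

**Fusco–Julin inequality** [FJ, Theorem 1.1]. *If $|E|=|B|$, then after a translation of $E$,*
$$|E\triangle B|^2+\mathcal E(E)\le C(n)\big(P(E)-P(B)\big).$$

Take any sequence $\varepsilon\to0$ and any sets $E=E_\varepsilon$ with $|E|=|B|$ and $\delta:=P(E)-P(B)>0$. We must show that
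$$P_\varepsilon(E)-P_\varepsilon(B)\le(1+o(1))\,\delta .$$
We have $P_\varepsilon(E)\le P(E)$, and $P_\varepsilon(B)\to P(B)$ by [D]. So the left side is at most $\delta+o(1)$, and we may assume $\delta\to0$.

Translate $E$ as in the Fusco–Julin inequality. For $|F|<\infty$, the divergence theorem gives
$$P(F)=\mathcal E(F)+\int_F\frac{n-1}{|x|}\,dx. \tag{18}$$
Hence $(n-1)\int_{E\triangle B}\big|1-|x|^{-1}\big|\,dx=\mathcal E(E)-\delta$, and so
$$|E\triangle B|^2+\mathcal E(E)+\int_{E\triangle B}\min\{1,||x|-1|\}\,dx\le C\delta. \tag{19}$$

**Step 1: remove the long range.** The functions $r^ng(r)$ and $(r^{n+1}g(r))'$ are integrable, so $r^{n+1}g(r)\to0$ as $r\to\infty$. We can therefore let $s\to0$ so slowly that $s/\varepsilon\to\infty$ and $J:=G_\varepsilon1_{\{|z|\ge s\}}$ satisfies $\|J\|_\infty\to0$. Put $K=G_\varepsilon-J$. Then $m(K)\le1$ and $m(K)\to1$.

The function $f=1_E-1_B$ has integral zero, and $J\in L^1$. Thus
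$$P_J(E)-P_J(B)=-4\int f\,(J*1_B)-2\int f\,(J*f).$$
The last integral has modulus at most $\|J\|_\infty|E\triangle B|^2=o(\delta)$. The function $J*1_B$ is radial, and it and its gradient $J*D1_B$ are bounded by $C\|J\|_\infty$. Subtracting its value on $\partial B$ and using (19), we see that the first integral is also $o(\delta)$. It remains to prove
$$(P-P_K)(E)\ge(P-P_K)(B)-o(\delta). \tag{20}$$

**Step 2: fill in the centre.** Let $V(r)=|B_r\setminus E|$. By (19), $V(\frac34)\le C\delta$. The isoperimetric inequality gives $P(E\cup B_r)\ge P(B)$. So (4) with the zero kernel yields $V(r)^{1-1/n}\le C(\delta+V'(r))$ for a.e. $r$. Integrating over $(\frac12,\frac34)$ gives $V(\frac12)\le C\delta^{n/(n-1)}=o(\delta)$.

Choose $r\in(\frac14,\frac12)$ such that (4) holds and $V'(r)\le4V(\frac12)$. Put $F=E\cup B_r$. Then
$$(P-P_K)(F)\le(P-P_K)(E)+o(\delta),$$
so it suffices to prove (20) with $F$ in place of $E$. Note that $F\supset B_{1/4}$, $F\triangle B\subset E\triangle B$, $\mathcal E(F)\le\mathcal E(E)$ and $|F|-|B|=o(\delta)$.

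**Step 3: calibrate by concentric spheres.** Define the nonnegative measure
$$\mathcal N(A)=\int_A\int K(x-y)\Big[|1_F(x)-1_F(y)|-\operatorname{sgn}(|y|-|x|)\big(1_F(x)-1_F(y)\big)\Big]dy\,dx .$$
Let $\Pi(t)$ be the proportion of the unit sphere on which $|\xi_n|<t$. The average of $\operatorname{sgn}(|x+z|-|x|)$ over the directions of $z$ is $\Pi\big(\frac{|z|}{2|x|}\big)$. By antisymmetry,
$$P_K(F)=\mathcal N(\mathbb R^n)+\int_FH(|x|)\,dx,\qquad H(r)=2\int K(z)\,\Pi\Big(\frac{|z|}{2r}\Big)dz. \tag{21}$$
For unbounded $K$, apply this to $\min(K,j)$ and use monotone convergence. In the same way $P_K(B)=\int_BH(|x|)\,dx$, since the bracket vanishes for $B$.

On $[0,1)$ we have $\Pi'(t)=c_n(1-t^2)^{(n-3)/2}$ for a constant $c_n$. The spherical mean of $|\xi_n|$ is $\int_0^1t\,\Pi'(t)\,dt=c_n/(n-1)$, so $c_n\int|z|K=(n-1)m(K)$. Since $K$ vanishes outside $B_s$, the function $W(r)=\frac{n-1}r-H(r)$ and its derivative tend to $0$ uniformly on $[\frac14,\infty)$.

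By (18) and (21),
$$(P-P_K)(F)-(P-P_K)(B)=\mathcal E(F)-\mathcal N(\mathbb R^n)+\int(1_F-1_B)\,W(|x|)\,dx .$$
Write $W=W(1)+(W-W(1))$. Then (19) and Step 2 show that the last integral is $o(\delta)$. As $\mathcal E(F)\le C\delta$, it remains to prove
$$\mathcal N(\mathbb R^n)\le(1+o(1))\,\mathcal E(F). \tag{22}$$

**Step 4: flatten the spheres.** Let $\rho=\sqrt s$. We claim that, for every $x_0\in\mathbb R^n$,
$$\mathcal N(B_\rho(x_0))\le(1+C\rho)\int_{\partial^*F\cap B_{\rho+4s}(x_0)}(1-X\cdot\nu). \tag{23}$$
Integrating in $x_0$ then gives (22), because $s/\rho\to0$.

If $|x_0|<\frac18$, the left side of (23) vanishes, since $F\supset B_{1/4}$. Otherwise rotate so that $x_0=|x_0|e_n$. The map $\Phi(x)=(x',|x|)$ satisfies $|\nabla\Phi-\mathrm{Id}|\le C\rho$ on $B_{2\rho}(x_0)$. So for $x\in B_\rho(x_0)$ and $|x-y|<s$,
$$K(x-y)\le K^*(\Phi(x)-\Phi(y)),\qquad K^*(z):=1_{B_{2s}}(z)\sup_{|t-1|\le C\rho}G_\varepsilon(tz).$$
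The supremum is at most $G_\varepsilon(z)+\int_{|t-1|\le C\rho}|z||\nabla G_\varepsilon(tz)|\,dt$. Since $\int|z|^2|\nabla G|<\infty$, this gives $m(K^*)\le1+C\rho$.

Put $\tilde F=\Phi(F\cap B_{2\rho}(x_0))$. We have $|y|-|x|=(\Phi(y)-\Phi(x))\cdot e_n$ and $\Phi(B_\rho(x_0))+B_{2s}\subset\Phi(B_{\rho+4s}(x_0))$. Change variables and apply Lemma 3 to $\tilde F$, $K^*$ and $e=e_n$. This gives
$$\mathcal N(B_\rho(x_0))\le(1+C\rho)\int_{\partial^*\tilde F\cap\Phi(B_{\rho+4s}(x_0))}\tfrac12|\nu_{\tilde F}-e_n|^2.$$

Under $\Phi$, areas change by a factor $1+O(\rho)$. Normals transform by $\nu\mapsto T\nu/|T\nu|$, where $T=(\nabla\Phi)^{-\mathsf T}$. This map of the sphere is $(1+C\rho)$-Lipschitz, and it sends $X$ to $e_n$ because $(\nabla\Phi)^{\mathsf T}e_n=X$. So $|\nu_{\tilde F}-e_n|\le(1+C\rho)|\nu_F-X|$ at corresponding points. This proves (23), and the theorem. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

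[BDT] L. Bronsard, K. DeMason, I. Topaloglu, *The liquid drop model with a Yukawa potential: existence of minimizers and sharp stability of the ball*, arXiv:2608.19340.

[BMP] L. Bronsard, B. Merlet, M. Pegon, *Symmetry breaking in the liquid drop model with screened interactions*, arXiv:2510.11893.

[C] X. Cabré, *Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory*, arXiv:1905.10790.

[D] J. Dávila, *On an open question about functions of bounded variation*, Calc. Var. PDE 15 (2002).

[EG] L. C. Evans, R. F. Gariepy, *Blowup, compactness and partial regularity in the calculus of variations*, Indiana Univ. Math. J. 36 (1987).

[FJ] N. Fusco, V. Julin, *A strong form of the quantitative isoperimetric inequality*, Calc. Var. PDE 50 (2014); arXiv:1111.4866.

[GMP] M. Goldman, B. Merlet, M. Pegon, *Uniform $C^{1,\alpha}$-regularity for almost-minimizers of some nonlocal perturbations of the perimeter*, Arch. Ration. Mech. Anal. (2024); arXiv:2209.11006.

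[JS] R. L. Jerrard, H. M. Soner, *Functions of bounded higher variation*, Indiana Univ. Math. J. 51 (2002).

[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[MP] B. Merlet, M. Pegon, *Large mass rigidity for a liquid drop model in 2D with kernels of finite moments*, arXiv:2106.02442.

[P] M. Pegon, *Large mass minimizers for isoperimetric problems with integrable nonlocal potentials*, arXiv:2003.01165.

[Pa] V. Pagliari, *Halfspaces minimise nonlocal perimeter: a proof via calibrations*, arXiv:1905.00623.

[SS] R. Schoen, L. Simon, *A new proof of the regularity theorem for rectifiable currents which minimize parametric elliptic functionals*, Indiana Univ. Math. J. 31 (1982).
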